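\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}


\begin{document}
\title{The minimum number of detours in a connected graph of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A detour of a graph is a longest path. Zhan asked for the minimum number of detours in a connected graph of order $n$ and minimum degree $k,$ and Liu, Qiao and Zhan conjectured that it is $(k!)^2$ for $n\ge k^2+2k+3.$ This was known only for $k\le 3.$ We prove that the minimum is exactly $(k!)^2$ for every sufficiently large $k$ and every $n\ge 2\cdot k!.$ For nonhamiltonian graphs the lower bound needs no condition on $n.$ We also show that for every $k\ge 2,$ the complete graph $K_{k+1}$ has fewer detours than any other connected graph of minimum degree $k.$
\end{abstract}

{\bf Key words.} Detour; longest path; Hamilton path; minimum degree; nonhamiltonian graph

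{\bf Mathematics Subject Classification.} 05C30, 05C35, 05C38
\vskip 8mm

\section{Introduction}

All graphs are finite and simple, and undefined terms can be found in [1]. A longest path of a graph $G$ is called a {\it detour,} and $f(G)$ denotes the number of detours of $G.$

{\bf Notation 1.} Let $a(k,n)$ be the least value of $f(G)$ over the connected graphs $G$ of order $n$ and minimum degree $k,$ and let $b(k,n)$ be the least odd value.

Zhan [8] proved that $a(2,n)=4$ for $n\ge 4$ and $b(2,n)=9$ for $n\ge 9,$ and raised the following problem.

{\bf Problem 1.} {\it Determine $a(k,n)$ and $b(k,n).$}

Two copies of $K_{k+1}$ with one common vertex form a graph with $(k!)^2$ detours. Liu, Qiao and Zhan [3] extended this example to all large orders and proved the matching lower bound for $k=3.$

{\bf Theorem 1.} (Liu-Qiao-Zhan) {\it If $k\ge 3$ and $n\ge k^2+2k+3,$ then $a(k,n)\le (k!)^2.$ Equality holds for $k=3.$}

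They conjectured that equality holds for every $k$ [3, Conjecture 3]. For $k\ge 4,$ the only lower bound we know of in this range is $k+33,$ which follows from their observation that $a(k,n)$ is strictly increasing in $k.$

Our main result gives the conjectured value when $k$ and $n$ are large.

{\bf Theorem 2.} {\it There is an integer $k_0$ such that for $k\ge k_0,$ every connected nonhamiltonian graph of minimum degree at least $k$ has at least $(k!)^2$ detours. Moreover,
$$
a(k,n)=(k!)^2\qquad \text{for all } k\ge k_0 \text{ and } n\ge 2\cdot k!.
$$}

We have not computed $k_0.$ Two parts of the conjecture remain open: the degrees $4\le k<k_0,$ and hamiltonian graphs of order less than $2\cdot k!.$

Together with a construction, Theorem 2 determines $b(k,n)$ up to a factor polynomial in $k.$

{\bf Corollary 3.} {\it If $k\ge k_0$ and $n\ge 2\cdot k!,$ then $(k!)^2<b(k,n)\le ((k+2)!)^2.$}

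When the order is not prescribed, we obtain the minimum for every degree.

{\bf Theorem 4.} {\it Let $G$ be a connected graph of minimum degree at least $k\ge 2.$ Then $f(G)\ge (k+1)!/2,$ with equality if and only if $G=K_{k+1}.$}

Factorial lower bounds in terms of the minimum degree are known for perfect matchings [2] and for Hamilton cycles [7] in bipartite graphs. Our proofs use P\'osa rotations [5], Ore's argument on crossing chords [4], the standard switching method, and an entropy count in a random order of the kind used by Radhakrishnan [6].

\section{Proofs}

Logarithms are natural. We write $u\sim v$ if $u$ and $v$ are adjacent, $N(v)$ for the neighborhood of $v,$ and $h(H)$ for the number of Hamilton paths of a graph $H.$ A {\it directed} path is a path together with a choice of its first vertex.

Call $H$ {\it $k$-suitable} if $h(H)>0$ and every endpoint of a Hamilton path of $H$ has degree at least $k.$ Let $P$ be a detour of a graph $G$ of minimum degree at least $k,$ and let $H=G[V(P)].$ Every Hamilton path of $H$ is a detour of $G,$ so its endpoints have all their neighbors in $H.$ Hence $H$ is $k$-suitable and $f(G)\ge h(H).$ If $G$ is connected and nonhamiltonian, then $H$ is nonhamiltonian too.

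Let $P=x_1\cdots x_n$ be a directed Hamilton path. If $j\le n-2$ and $x_j\sim x_n,$ we call $x_jx_{j+1}$ a {\it right edge} of $P.$ The {\it rotation} with {\it pivot} $x_j$ turns $P$ into
$$
x_1\cdots x_jx_nx_{n-1}\cdots x_{j+1}.
$$
A second rotation with the same pivot restores $P.$ The {\it left edges} of $P$ are the right edges of its reverse. Thus $P$ has $\deg(x_n)-1$ right edges and $\deg(x_1)-1$ left edges. In a nonhamiltonian graph the endpoints of a Hamilton path are nonadjacent. Hence a right edge $x_jx_{j+1}$ satisfies $x_{j+1}\not\sim x_1,$ and no edge is both right and left.

We begin with paths having one fixed endpoint. For $k=3$ and nonhamiltonian graphs, the bound $k!$ below appears in [3, Lemma 4].

{\bf Lemma 5.} {\it Suppose that $H$ has exactly $t\ge 1$ Hamilton paths starting at a vertex $x,$ and that $t_v$ of them end at $v.$ Then
$$
t\log t\ge \sum_v t_v\log\bigl(\deg(v)!\bigr).
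$$
In particular, if all these paths end at vertices of degree at least $k,$ then $t\ge k!.$}

{\bf Proof.} We use induction on the order, the orders $1$ and $2$ being trivial. For $v\in N(x),$ let $s_v$ be the number of our paths whose second vertex is $v.$ They correspond to the Hamilton paths of $H-x$ starting at $v.$ Deleting $x$ lowers the degree of each vertex in $N(x)$ by one. So the induction hypothesis gives
$$
\sum_v t_v\log\bigl(\deg(v)!\bigr)\le \sum_{v\in N(x)}\bigl(s_v\log s_v+t_v\log\deg(v)\bigr),
$$
where $0\log 0=0.$ As $\sum s_v=t,$ it suffices to prove that
\begin{equation}\label{eq:local}
t_v\log d\le s_v\log(t/s_v)
\end{equation}
for every $v\in N(x)$ with $t_v>0,$ where $d=\deg(v)\ge 2.$

Rotation with pivot $x$ shows that $t_v\le s_v.$ Next take a path ending at $v$ and a vertex $w\in N(v)\setminus\{x\}.$ Rotate with pivot $w,$ or do nothing if $w$ is the predecessor of $v.$ In the resulting path the predecessor of $v$ is $w.$ Thus $v$ is not its second vertex, and both $w$ and the original path can be recovered. Hence $(d-1)t_v\le t-s_v.$

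Put $q=s_v/t.$ If $q\le 1/d,$ then \eqref{eq:local} follows from $t_v\le s_v.$ If $q\ge 1/d,$ then the concavity of $q\log(1/q)$ on $[1/d,1]$ gives
$$
q\log\frac1q\ge \frac{1-q}{d-1}\log d\ge \frac{t_v}{t}\log d.
$$
This proves \eqref{eq:local}. \hfill$\Box$

{\bf Lemma 6.} {\it If a $k$-suitable graph $H$ has a cut-vertex, then $h(H)\ge (k!)^2.$}

{\bf Proof.} Let $x$ be a cut-vertex. Then $H-x$ has exactly two components, with vertex sets $V_1$ and $V_2.$ The Hamilton paths of $H$ correspond to the pairs $(P_1,P_2),$ where $P_i$ is a Hamilton path of $H[V_i\cup\{x\}]$ starting at $x.$ The last vertex of $P_i$ has degree at least $k$ in this subgraph. Apply Lemma 5 to both subgraphs. \hfill$\Box$

In Lemmas 7, 8, 10 and 11, $k$ tends to infinity along a sequence, and $H=H_k$ is a nonhamiltonian $k$-suitable graph with
\begin{equation}\label{eq:few}
h(H)\le (k!)^2.
\end{equation}
We shall show that $H$ has a cut-vertex along a subsequence. Error terms are uniform over the vertices and paths concerned, and {\it almost all} means all but $o(k).$

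{\bf Lemma 7.} {\it There are a set of edges of $H,$ called light, and a nonempty set $\mathscr{P}$ of directed Hamilton paths with the following properties.

(i) $\mathscr{P}$ is closed under reversal and under rotations that delete a light edge.

(ii) Every vertex is incident with at most $2\sqrt{k}$ edges that are not light.

(iii) All but $o(|\mathscr{P}|)$ paths in $\mathscr{P}$ are typical. Here a path is typical if both endpoints have degree $k+o(k)$ and its set of light edges differs in $o(k)$ edges from its set of right and left edges.}

{\bf Proof.} Choose a directed Hamilton path $P$ uniformly at random, and reveal its $\ell$ edges in a uniformly random order. Let $K\ge k-1$ be the expected number of right edges of $P.$ For an edge set $F,$ let $h_F$ be the number of Hamilton paths containing $F.$

Let $F$ be the set of revealed edges at the moment when $i$ edges are still hidden, and put $p_e=h_{F\cup\{e\}}/h_F.$ Given $F,$ the path $P$ is uniform among the directed Hamilton paths containing $F.$ The next revealed edge is uniform in $E(P)\setminus F.$ Since $h_{E(P)}=1,$ telescoping gives
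$$
\log h(H)=\sum_{i=1}^{\ell}\frac{Z_i}{i},\qquad\text{where}\quad Z_i=\mathbb{E}\sum_{e\in E(P)\setminus F}\log\frac{1}{p_e}.
$$
Call $e$ light if $p_e\le k^{-1/2}.$ No edge of $F$ is light. Also $\sum_w p_{wy}\le 2$ for every vertex $y,$ which gives (ii).

Condition on $F.$ Let $\pi(y)$ be the probability that $P$ ends at $y.$ Let $\beta(w,y)$ be the probability that $wy$ is a hidden right edge with pivot $w.$ Rotation with pivot $w$ is injective and keeps $F,$ so $\beta(w,y)\le\pi(y).$ Put $\beta=\sum_{w,y}\beta(w,y).$ Since $\sum_{w,y}\pi(y)p_{wy}\le 2,$ the log-sum inequality yields
$$
\sum_{w,y}\beta(w,y)\log\frac{1}{p_{wy}}\ge\sum_{w,y}\beta(w,y)\log\frac{\beta(w,y)}{\pi(y)p_{wy}}\ge\beta\log\frac{\beta}{2}.
$$
The left edges contribute the same amount, and $\mathbb{E}\beta=iK/\ell.$ Let $\lambda_i$ be the expected number of light edges of $P$ that are neither right nor left. By Jensen's inequality,
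$$
Z_i\ge \frac{2iK}{\ell}\log\frac{iK}{2\ell}+\frac{\lambda_i}{2}\log k.
$$
Using $\ell!\ge(\ell/{\rm e})^{\ell},$ we obtain
$$
\log h(H)\ge 2K\log\frac{K}{2{\rm e}}+\frac{\log k}{2}\sum_{i=1}^{\ell}\frac{\lambda_i}{i}.
$$
By \eqref{eq:few}, the left side is at most $2k\log k.$ Hence $K=k+O(k/\log k)$ and $\sum\lambda_i/i=O(k/\log k).$ Put $\delta=(\log k)^{-1/2}.$ Some $i\ge(1-\delta)\ell$ then has $\lambda_i=O(\delta k).$ Fix this $i.$

The expected number of revealed right edges is at most $\delta K.$ By (ii) and the bound $\beta(w,y)\le\pi(y),$ the expected number of hidden right edges that are not light is at most $2\sqrt{k}.$ The same holds for left edges. Each endpoint of $P$ has degree at least $k$ and expected degree $K+1=k+o(k).$ By Markov's inequality, $P$ is typical with probability $1-o(1).$ Fix a value of $F$ for which this holds conditionally, and let $\mathscr{P}$ consist of the directed Hamilton paths containing $F.$ \hfill$\Box$

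The next lemma finds in $H$ either two nearly complete graphs or a nearly complete bipartite graph.

{\bf Lemma 8.} {\it After passing to a subsequence, $H$ has a directed Hamilton path $P$ for which one of the following holds.

(A) There are disjoint sets $A_1,A_2$ of $k+o(k)$ vertices such that $P$ has $k+o(k)$ edges inside each. Every vertex of $A_i$ has $k+o(k)$ neighbors in $A_i$ and $o(k)$ other neighbors. The first vertex of $P$ is adjacent to almost all of $A_1,$ and the last to almost all of $A_2.$

(B) There is a set $X_0$ of $k+o(k)$ vertices such that $P-X_0$ consists of $|X_0|+1$ paths. Let $T_0$ be the multiset of their $2|X_0|+2$ endpoints, a trivial path contributing its vertex twice. Every member of $T_0$ has $k+o(k)$ neighbors in $X_0$ and $o(k)$ other neighbors. Every vertex of $X_0$ is adjacent to almost all members of $T_0.$}

{\bf Proof.} We use Lemma 7. For $P=x_1\cdots x_n\in\mathscr{P},$ call $x_jx_{j+1}$ {\it active} if it is light and $x_{j+1}\not\sim x_1.$ In a typical path, the active edges and the right edges differ in $o(k)$ edges.

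Suppose that the $s$-th active edge $x_jx_{j+1}$ exists, that it is a right edge, and that $x_jx_n$ is light. Then let $\tau_sP$ be the rotation of $P$ with pivot $x_j.$ The new edge $x_jx_n$ is the $s$-th active edge of $\tau_sP,$ so $\tau_s$ is an involution of its domain. By Lemma 7(ii), for typical $P$ the path $\tau_sP$ is defined for almost all $s\le k.$ Let $\varepsilon_s$ be the proportion of $\mathscr{P}$ on which $\tau_s$ is undefined. Then $\sum_{s\le k}\varepsilon_s\le\eta k$ for some positive $\eta=o(1).$

Put $D=\lceil\sqrt{\eta}\,k\rceil,$ and choose integers
$$
a\in(0,D],\quad b\in(D,2D],\quad c\in(k-4D,k-3D],\quad d\in(k-D,k]
$$
with $\varepsilon_a,\varepsilon_b,\varepsilon_c,\varepsilon_d\le\sqrt{\eta}.$ The maps $\tau_s$ are injective. Hence all but $o(|\mathscr{P}|)$ paths $P\in\mathscr{P}$ have the following properties:
\begin{itemize}
\item $P$ is typical, and rotation at almost every right edge gives a typical path;
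\item $\tau_d\tau_cP$ is defined, and $P^*=\tau_a\tau_b\tau_aP$ is defined and typical.
\end{itemize}
Fix $P=x_1\cdots x_n$ such that both $P$ and its reverse have these properties.

Let $x_ix_{i+1}$ and $x_jx_{j+1}$ be the $a$-th and $c$-th active edges of $P.$ Since $\tau_cP$ has at least $d$ active edges, its subpath $x_n\cdots x_{j+1}$ has at least $d-c>b-a$ of them. In $\tau_aP$ the same directed subpath immediately follows the $a$-th active edge. So the $b$-th active edge of $\tau_aP$ is $x_{r+1}x_r$ for some $r>j,$ and
$$
P^*=x_1\cdots x_i\;x_rx_{r-1}\cdots x_{i+1}\;x_{r+1}\cdots x_n.
$$
Thus $P^*$ has the same first and last vertices as $P,$ but it traverses almost all right edges of $P$ backwards.

Put $A=N(x_n)$ and $B=N(x_1).$ Both sets have $k+o(k)$ vertices. Call an ordered pair $(u,v)$ {\it proper} if exactly one of the relations $u\in A$ and $v\in B$ holds. In a typical path from $x_1$ to $x_n,$ almost all light edges are proper in the direction of the path. Apply this to $P,$ to $P^*,$ and to the path obtained in the same way for the left edges. We find that almost all light edges of $P$ are proper in both directions. Call these edges {\it regular.} A regular edge lies inside $A\setminus B,$ lies inside $B\setminus A,$ or joins $A\cap B$ to a vertex outside $A\cup B.$

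Let $uv$ be a right edge of $P,$ with pivot $u,$ whose rotation $Q$ is typical. Almost all right edges of $Q$ are regular edges of $P.$ Their second vertices on $Q$ are outside $B,$ so their pivots lie in $A.$ These pivots are neighbors of $v.$ Hence for almost every right edge $uv$ of $P,$
\begin{equation}\label{eq:nbr}
v \text{ has } k+o(k) \text{ neighbors in } A \text{ and } o(k) \text{ other neighbors.}
\end{equation}
The symmetric statement holds for left edges and $B.$

Consider the regular right edges $uv$ that satisfy \eqref{eq:nbr}. Their pivots $u$ make up almost all of $A.$ Let $Y_1$ be the set of those $v$ with $u\notin B,$ and $Y_2$ the set of those with $u\in B.$ Then $Y_1\subseteq A\setminus B$ and $Y_2\cap A=\emptyset.$ By \eqref{eq:nbr}, the number of edges between $Y_1$ and $Y_2$ is both $o(k^2)$ and $|Y_1||Y_2|-o(k^2).$ It follows that $|A\setminus B|\,|A\cap B|=o(k^2).$ Along a subsequence, one of the two factors is $o(k).$

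If $|A\cap B|=o(k),$ then (A) holds with $A_2=Y_1$ and the symmetrically defined set $A_1\subseteq B\setminus A.$

Suppose that $|A\setminus B|=o(k).$ Then also $|B\setminus A|=o(k).$ Almost every $x\in A\cap B$ is the pivot of a regular right edge and of a regular left edge, to which \eqref{eq:nbr} and its symmetric version apply. Both neighbors of such an $x$ on $P$ lie outside $A\cup B.$ Each has $k+o(k)$ neighbors in $A\cap B$ and $o(k)$ other neighbors. The same degree statement holds for $x_1$ and $x_n.$ By Markov's inequality, almost every such $x$ is adjacent to almost all of these path neighbors. Taking these $x$ as $X_0$ gives (B). \hfill$\Box$

A {\it switch} on a Hamilton path replaces two disjoint edges $x_ix_{i+1}$ and $x_jx_{j+1}$ by $x_ix_j$ and $x_{i+1}x_{j+1}.$ The result is a Hamilton path with the same endpoints.

{\bf Lemma 9.} {\it Let $\mathscr{Q}$ be a family of Hamilton paths of the complete graph on $V(H),$ in which at most $L$ different non-edges of $H$ occur. Suppose that whenever $Q\in\mathscr{Q}$ contains a non-edge $e$ of $H,$ at least $k/2$ switches on $Q$ delete $e,$ add two edges of $H,$ and give a member of $\mathscr{Q}.$ Then at least $|\mathscr{Q}|\exp(-8L/k)$ members of $\mathscr{Q}$ are paths of $H.$}

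{\bf Proof.} Treat the non-edges $e$ one at a time, discarding the paths that contain $e.$ Each path discarded at this stage has at least $k/2$ switches leading to paths that survive the stage. A surviving path arises in this way at most four times, since the switch is determined by one of its edges at each end of $e.$ So a proportion at least $(1+8/k)^{-1}\ge\exp(-8/k)$ survives each stage. \hfill$\Box$

{\bf Lemma 10.} {\it If (A) holds and $k$ is large, then $H$ has a cut-vertex.}

{\bf Proof.} Let $W_i$ be the set of vertices with at least $0.9k$ neighbors in $A_i.$ Then $A_i\subseteq W_i.$ Only $o(k^2)$ edges leave $A_i,$ so $|W_i\setminus A_i|=o(k).$ Obtain $H^+$ from $H$ by making $W_1$ and $W_2$ cliques, and call the edges inside $W_1$ or $W_2$ {\it core edges.} Let $M=2k+o(k)$ be the number of core edges of $P.$

Let $Q$ be a Hamilton path of $H^+$ with at least $M-1$ core edges. It has $k+o(k)$ edges inside each $W_i,$ so almost all vertices of $A_i$ have both their path neighbors in $W_i.$ Let $\mathscr{Q}$ consist of the Hamilton paths of $H^+$ with the same endpoints and the same non-core edges as $Q.$ Permuting the vertices just mentioned shows that $|\mathscr{Q}|\ge k^{2k-o(k)}.$ A vertex of $W_i$ has at most $0.11k$ non-neighbors in $H[W_i].$ Hence Lemma 9 applies with $L=O(k^2),$ and
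\begin{equation}\label{eq:core}
\text{at least } k^{2k-o(k)} \text{ members of } \mathscr{Q} \text{ are paths of } H.
\end{equation}
In particular, the endpoints of $Q$ have degree at least $k$ in $H.$ They do not lie in the same $W_i.$ Otherwise, in a path given by \eqref{eq:core}, some edge inside $W_i$ would be both right and left.

Call a directed Hamilton path of $H^+$ {\it rich} if it starts in $W_1$ and has at least $M$ core edges. Let $y$ be the last vertex of a rich path, and let $w$ be a neighbor of $y$ in $H^+.$ The successor of $w$ is not in $W_1,$ since otherwise the path or its rotation with pivot $w$ would have both endpoints in $W_1.$ In particular, $y\notin W_1$ and $y$ has only $o(k)$ neighbors in $W_1.$

We claim that every rich path ends in $W_2.$ If $y\notin W_2,$ then $y$ has at least $0.09k$ neighbors outside $W_1\cup W_2,$ and almost all of them have their successors outside $W_2.$ Rotation with such a pivot leaves the core edges unchanged and gives another rich path ending outside $W_2.$ We can therefore perform $r=\lfloor 0.03k\rfloor$ such rotations in succession, never using as pivot an end of an edge added earlier. There are at least $0.01k$ choices each time.

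All added edges survive to the final path. Each is one of the at most two edges of that path at the vertex which was last when it was added. So each final path arises at most $2^r$ times. We obtain at least $(0.005k)^r$ different sets of non-core edges. By \eqref{eq:core}, $h(H)\ge k^{2.03k-o(k)},$ contrary to \eqref{eq:few}. This proves the claim.

It follows that in a rich path, the successor of every $H^+$-neighbor $w$ of the last vertex lies in $W_2.$ Otherwise rotation with pivot $w$ would delete a non-core edge and contradict the claim. Since $W_2$ is a clique of $H^+,$ it forms a final segment of $P.$ Let $z$ be the first vertex of this segment and $z'$ its predecessor.

By permuting $W_2\setminus\{z\},$ we can make any of its vertices last. So all neighbors of these vertices lie in $W_2\cup\{z'\}.$ If none of them is adjacent to $z',$ then $z$ is a cut-vertex of $H.$ Otherwise a rotation with pivot $z'$ gives a rich path ending at $z.$ Then all neighbors of $z$ also lie in $W_2\cup\{z'\},$ and $z'$ is a cut-vertex. \hfill$\Box$

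{\bf Lemma 11.} {\it If $k$ is large, then (B) does not hold.}

{\bf Proof.} Suppose that (B) holds. Call a vertex {\it good} if it has at least $0.9k$ neighbors in $X_0,$ and {\it bad} otherwise. Call a vertex {\it popular} if it is adjacent to at least $0.9|T_0|$ members of $T_0.$ Every vertex of $X_0$ is popular, and only $o(k)$ other vertices are.

A {\it system} consists of a set $X\supseteq X_0$ of popular vertices and a partition of $V(H)\setminus X$ into $|X|+1$ paths of $H,$ called {\it segments.} The endpoints of the segments, counted with multiplicity as before, are its {\it terminals.} We require that at most one terminal be bad, and that all but at most $k/1000$ members of $T_0$ be terminals. The components of $P-X_0$ form a system.

For a system, put $m=|X|=k+o(k).$ Let $\nu$ be the number of nontrivial segments, and let $L$ be the number of nonadjacent pairs consisting of a terminal and a vertex of $X.$ Arrange the segments and the vertices of $X$ alternately, with the bad terminal, if there is one, as an endpoint. A good terminal is nonadjacent to at most $0.11k$ vertices of $X,$ and a vertex of $X$ to at most $0.21k$ terminals. In the complete graph, an edge entering $X$ can be switched with any disjoint edge leaving $X,$ and the result is again an alternating arrangement. There are $m$ edges of each kind. So Lemma 9 applies, with or without prescribed endpoints, and has two consequences.

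First, take two terminals of different segments, including the bad terminal if there is one. They are the endpoints of at least $k^{2k-o(k)}$ Hamilton paths of $H$ arising from the system. In particular, they are nonadjacent and have degree at least $k.$ Second, a system without a bad terminal gives at least
\begin{equation}\label{eq:system}
m!\,(m+1)!\,2^{\nu-1}\exp(-8L/k)
\end{equation}
Hamilton paths of $H.$ Different systems with the same $X$ give different paths.

Let $y$ be a terminal, the bad one if there is one. Let $w\notin X$ be a neighbor of $y$ such that $yw$ is not an edge of a segment. A {\it move} with pivot $w$ adds $yw$ and deletes an edge $ww'$ of a segment, so that the terminal $y$ is replaced by $w'.$ If $w$ lies in the segment of $y,$ we delete the edge at $w$ leading towards $y.$ Otherwise $w$ is an internal vertex of its segment, and either edge at $w$ may be deleted.

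{\bf Claim 1.} {\it Suppose that a system has a bad terminal, and let $R$ be a set of at most $k/100$ vertices. Then some sequence of moves, whose pivots are neither terminals nor in $R,$ replaces the bad terminal by a good one.}

Suppose not. A bad terminal has at least $0.09k$ neighbors outside $X,$ and at most one of them is a terminal. So we can make $r=\lfloor 0.03k\rfloor$ such moves in succession, never using as pivot an end of an edge added earlier. There are at least $0.01k$ choices of pivot each time, and we fix one move for each choice. As in Lemma 10, this gives at least $(0.005k)^r$ different systems. Hence $h(H)\ge k^{2.03k-o(k)},$ a contradiction. This proves Claim 1. Note that its moves delete no edge with both ends in $R.$

Among the systems that have no bad terminal and whose terminals include all of $T_0,$ choose one with $X$ largest. From now on $m,\nu,L$ refer to this system, and $T$ is its multiset of terminals.

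{\bf Claim 2.} {\it Every vertex outside $X$ is adjacent to at most $0.91|T|$ members of $T.$}

Otherwise some $w\notin X$ is popular. Make a move with pivot $w$ from a terminal $y$ of another segment. If the new terminal is bad, apply Claim 1 with $R=\{y,w\}.$ Next make a move with pivot $w$ from a terminal $y'$ outside the present segment of $w,$ keeping the edge $yw.$ If necessary, apply Claim 1 with $R=\{y,w,y'\}.$ Now $ywy'$ is part of a segment. Transferring $w$ to $X$ makes $y$ and $y'$ terminals again, which contradicts the choice of $X.$ This proves Claim 2.

We now use the neighbors of the terminals outside $X$ to construct many systems. Put $d=k-m,$ which may be negative and is $o(k).$ Let $y\in T$ have $L_y\le 0.11k$ non-neighbors in $X.$ Then $y$ has at least $d+L_y$ neighbors outside $X.$ If its segment is nontrivial, discard its neighbor on the segment and the other terminal of the segment. None of the remaining neighbors is in $T.$ Select $\lfloor 10^{-4}k\rfloor$ of them, or all if there are fewer, and call $(y,w)$ a {\it spare pair} for each selected $w.$ Let $S$ be the number of spare pairs, counted with the multiplicity of $y$ in $T.$ Since $d+10^{-4}L_y\le\lfloor 10^{-4}k\rfloor,$ we have
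\begin{equation}\label{eq:spare}
S\ge d|T|+10^{-4}L-4\nu.
\end{equation}

Put $\sigma=S/|T|\le 10^{-4}k.$ Suppose for the moment that $\sigma\ge 0.1,$ and let $s=\lfloor 2.1\sigma\rfloor+1<k/1000.$ We perform $s$ steps. In each step we choose a spare pair $(y,w)$ whose vertex $y$ has not been used, and call $yw$ a {\it chosen edge.} We make a move that adds $yw$ and deletes no chosen edge. If the new terminal is bad, we apply Claim 1, with $R$ the set of ends of the chosen edges. The only added edges incident with a vertex of $T$ are the chosen edges, and unused members of $T$ remain terminals.

To count the choices, call $w$ {\it frequent} if it lies in at least $100$ spare pairs. Give a spare pair $(y,w)$ the score $0$ if $y$ has been used. Otherwise, let $j$ be the number of chosen edges at $w.$ If $w$ is frequent, the score is $2-j.$ If $w$ is not frequent, the score is $2$ when $j=0$ and $0$ when $j>0.$

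The total score is initially $2S.$ By Claim 2, a step lowers it by at most $0.91|T|+4\cdot 10^{-4}k\le 0.92|T|.$ So before each of the $s$ steps it is at least
$$
2S-0.92\cdot 2.1S=0.068S.
$$
A pair of positive score can be chosen unless $w$ is frequent and lies in the segment of $y.$ There are at most two such exceptions for each frequent $w,$ and so at most $S/50$ in all. Since each score is at most $2,$ there are at least $0.034S-S/50\ge S/100$ choices at each step.

The final system determines the set of chosen edges, and each chosen edge corresponds to at most two spare pairs. Since $s\le 12.1\sigma,$ the number of final systems is at least
$$
\frac{(S/100)^s}{2^s\,s!}\ge\left(\frac{|T|}{2420}\right)^s.
$$
A step replaces one terminal by a good one, so it raises the number of nonadjacent pairs by at most $k.$ It lowers the number of nontrivial segments by at most one. Indeed, a move creates a trivial segment only if its new terminal was already a good terminal, and then the step ends. Thus each step costs only a constant factor in \eqref{eq:system}. As $s>2.1\sigma,$ for large $k$ we obtain
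$$
h(H)\ge m!\,(m+1)!\,2^{\nu-1}\exp(-8L/k)\,k^{2\sigma-0.2}.
$$
By \eqref{eq:system}, this also holds when $\sigma<0.1.$

Whatever the sign of $d,$ we have $m!\ge k!\,k^{-d}.$ Using \eqref{eq:spare} and $|T|=2k+o(k),$ we conclude that for large $k,$
$$
\log\frac{h(H)}{(k!)^2}\ge\log\frac{m+1}{2k^{0.2}}+L\left(\frac{2\log k}{10^4|T|}-\frac{8}{k}\right)+\nu\left(\log 2-\frac{8\log k}{|T|}\right)>0.
$$
This contradicts \eqref{eq:few}. \hfill$\Box$

We can now prove the results stated in Section 1.

{\bf Proof of Theorem 2.} If the first assertion fails for infinitely many $k,$ then for these $k$ there is a nonhamiltonian $k$-suitable graph $H$ with $h(H)<(k!)^2.$ By Lemmas 8, 10 and 11, one of these graphs has a cut-vertex. This contradicts Lemma 6.

Now take $k_0\ge 4,$ and let $k\ge k_0$ and $n\ge 2\cdot k!.$ In a hamiltonian graph of order $n$ and minimum degree $k,$ every vertex starts at least $k!$ Hamilton paths by Lemma 5. Such a graph has at least $n\cdot k!/2\ge(k!)^2$ detours. Hence $a(k,n)\ge(k!)^2,$ and Theorem 1 gives equality. \hfill$\Box$

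{\bf Proof of Corollary 3.} The lower bound follows from Theorem 2, since $(k!)^2$ is even.

Obtain $J$ from $K_{k+3}$ by deleting the edges of a Hamilton path $Z=z_1\cdots z_{k+3}.$ Then $J$ has minimum degree $k.$ Let $t\le(k+2)!$ be the number of Hamilton paths of $J$ starting at $z_2.$ By inclusion-exclusion, $t=\sum_{F\subseteq E(Z)}(-1)^{|F|}t_F,$ where $t_F$ counts the Hamilton paths of $K_{k+3}$ that start at $z_2$ and contain $F.$

If $F$ contains both edges of $Z$ at $z_2,$ then $t_F=0.$ Otherwise $t_F=(c-1)!\,2^j,$ where the spanning forest with edge set $F$ has $c$ components, of which $j$ are nontrivial and avoid $z_2.$ This number is odd only for $F=E(Z)\setminus\{z_1z_2\}.$ Hence $t$ is odd.

We adjust the order as in [3, Theorem 8]. Join the vertices $z_2$ of two copies of $J$ by a path with $q$ internal vertices. Attach one copy of $K_{k+1}$ at each internal vertex and $p$ copies at one end of this path, each by identifying a single vertex. The graph has minimum degree $k$ and order $2k+6+pk+q(k+1).$ Every $n\ge k^2+k+6$ has this form with $p,q\ge 0.$ Since $J$ has more vertices than $K_{k+1},$ the detours consist of the joining path and a Hamilton path from $z_2$ in each copy of $J.$ Their number is $t^2,$ which is odd and at most $((k+2)!)^2.$ \hfill$\Box$

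{\bf Proof of Theorem 4.} Let $U$ be the set of endpoints of detours of $G.$ For every detour $P=x_1\cdots x_r,$ rotations show that
\begin{equation}\label{eq:ends}
U\supseteq\{x_1\}\cup\{x_{j+1}:\,x_j\sim x_r\}.
\end{equation}
Thus $|U|\ge k+1.$ By Lemma 5, every vertex of $U$ is an endpoint of at least $k!$ detours. Hence $f(G)\ge(k+1)!/2,$ and $K_{k+1}$ attains this bound.

Suppose that equality holds. Then $|U|=k+1,$ and every vertex of $U$ is an endpoint of exactly $k!$ detours. Also \eqref{eq:ends} is an equality for every directed detour, so any two vertices of $U$ are the endpoints of a detour. If two of them are adjacent, then $G$ is hamiltonian because it is connected. In that case $U=V(G)$ and $G=K_{k+1}.$

Otherwise $U$ is independent. Take a detour $P$ and let $H=G[V(P)].$ Since $k\ge 2,$ some $u\in U$ is an internal vertex of $P.$ By equality in \eqref{eq:ends} for $P$ and for its reverse, each of the two neighbors of $u$ on $P$ starts a Hamilton path of $H-u.$ Every such path ends in $U,$ so its last vertex is nonadjacent to $u$ and has degree at least $k$ in $H-u.$ By Lemma 5, $u$ is an endpoint of at least $2\cdot k!$ detours, a contradiction. \hfill$\Box$

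\end{document}
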